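\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Pol}{\mathcal P}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Wrem}{W_{\mathrm{rem}}}
\newcommand{\CapOne}{\operatorname{Cap}_1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}
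\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[2]
\title{Removability and mixing rates for the\\
SLE-reversible Weil--Petersson diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cai constructed a diffusion on circle homeomorphisms that is reversible
for the SLE$_\kappa$ welding law, $0<\kappa\leq4$. We prove that every
analytic null set invariant under the Weil--Petersson group has zero
capacity for this diffusion. In particular, the process stays among
conformally removable weldings for all $0<\kappa\leq4$, which settles the
case $\kappa=4$ left open by Cai. We also give rates of convergence to
equilibrium. There is $\kappa_0>8/3$ such that the generator has a
spectral gap for every $\kappa\leq\kappa_0$. The proof combines a
Bochner--Kodaira identity for the Virasoro algebra with a Hardy
inequality. At $\kappa=4$ there is no gap: a bounded continuous observable
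relaxes no faster than $1/(t\log t)$. The existence of a gap for
$\kappa_0<\kappa<4$ remains open.
\end{abstract}

\section{Introduction}

We study which weldings the Weil--Petersson response diffusion can visit
and how quickly it forgets its initial state. The process was constructed
by Cai \cite{Cai} from the closed gradient of \cite{Response}. The
underlying integration-by-parts formula for the SLE welding law also
appears in the work of Baverez and Jego \cite{BJ}.

The results of \cite{Cai} leave both questions partly unanswered.
Non-removable weldings are shown to be exceptional only for $\kappa<4$,
and convergence to equilibrium is proved without a rate. Later work has
established weak uniqueness among solutions with the equilibrium
marginals \cite{Weak}, and has determined the quasi-invariance group and
the relative entropies of the welding law \cite{Fan,CHY}. To our knowledge,
neither critical removability along the paths nor a rate of mixing has
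been obtained before.

\subsection{Invariant null sets and removability}

Let $X$ be the Polish group of orientation-preserving homeomorphisms of
$\T=\R/2\pi\mathbb Z\cong S^1$. For $0<\kappa\leq4$, let $\nu$ be the
rotationally marked SLE$_\kappa$ welding probability on $X$. A
\emph{horizontal field} is a real trigonometric polynomial
$v=\sum_{|n|\geq2}v_ne^{in\theta}$. Writing $\psi^v_t$ for its flow, put
\[
 \|v\|_{\WP}^2=2\sum_{n\geq2}(n^3-n)|v_n|^2,\qquad
 D_vF(h)=\frac d{dt}\Big|_{t=0}F(h\circ\psi_t^v).
\]
A \emph{cylinder function} is a $C_b^\infty$ function of finitely many
averages $\int a\cdot(b\circ h)\,d\theta$ with $a,b$ smooth. The Dirichlet
form $(\E,\F)$ of \cite{Cai} is the closure, from cylinder functions, of
\[
 \E(F)=\int\Gamma(F)\,d\nu,\qquad
 \Gamma(F)=\sup_{\|v\|_{\WP}\leq1}|D_vF|^2 .
\]
We write $\CapOne$ for its capacity and $(T_t)$ for its semigroup. By
\cite[Theorem~1.1]{Cai}, the form has a compact nest and generates a
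diffusion $(X_t)$ from quasi-every initial state.

Let $\WP\subset X$ be the Weil--Petersson group. It consists of the
absolutely continuous $\psi$ with $\log\psi'\in H^{1/2}$, and all its
elements are quasisymmetric \cite{Shen}. Our first result turns invariant
almost sure properties of the welding into properties of the whole path.

\begin{theorem}\label{thm:polar}
Let $0<\kappa\leq4$, and let $\mathcal N\subset X$ be an analytic set, for
instance a Borel set. If
$\mathcal N\circ\WP=\{h\circ\psi:h\in\mathcal N,\ \psi\in\WP\}$ is
$\nu$-null, then $\CapOne(\mathcal N)=0$.
\end{theorem}

Let $\Wrem\subset X$ be the set of weldings of conformally removable Jordan
curves. It has full measure by \cite{RS,JS} for $\kappa<4$ and by
\cite{KMS} for $\kappa=4$.

\begin{theorem}\label{thm:rem}
For every $0<\kappa\leq4$,
\[
 \CapOne(X\setminus\Wrem)=0 .
\]
Thus the compact nest can be chosen inside $\Wrem$. From quasi-every
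initial state, almost surely, $X_t\in\Wrem$ for all $t\geq0$, and $X_t$
determines its Jordan curve up to a M\"obius map.
\end{theorem}

For $\kappa<4$ this is \cite[Theorem~1.5]{Cai}. The proof there propagates
H\"older regularity of the uniformizing maps, which fails at $\kappa=4$
\cite{KMSreg}. We use the distance to a compact set along the admissible
directions instead. On linear spaces this device goes back to Kusuoka
\cite{Kusuoka}, and Ren and R\"ockner \cite{RR} give a related criterion
for full capacity.

\subsection{Exponential convergence}

Theorem~1.6 of \cite{Cai} states that $T_tF\to\int F\,d\nu$ in $L^2(\nu)$.
We make this convergence exponential on a range that includes every
$\kappa$ of nonpositive matter central charge.

\begin{theorem}\label{thm:gap}
There are absolute constants $\kappa_0\in(8/3,4)$ and $\lambda_0>0$ such
that, for $0<\kappa\leq\kappa_0$,
\begin{equation}\label{eq:poincare}
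 \lambda_0\kappa^2\operatorname{Var}_\nu(F)\leq\E(F),\qquad F\in\F .
\end{equation}
Consequently
$\|T_tF-\int F\,d\nu\|_2\leq e^{-\lambda_0\kappa^2t}\|F-\int F\,d\nu\|_2$
for all $F\in L^2(\nu)$ and $t\geq0$.
\end{theorem}

The proof adapts H\"ormander's $L^2$ method \cite{Hormander}. The welding
law carries a Virasoro action \cite{BJ,Cai} with central charge
\[
 c=13+\frac{24}\kappa+\frac{3\kappa}2\geq25 ,
\]
and the curvature in the Bochner--Kodaira identity is proportional to
$c-26$. It is positive exactly when $\kappa<8/3$. The number $26$ comes
from the Ricci curvature of $\operatorname{Diff}(S^1)/S^1$ \cite{BR,KY};
see \cite{FGZ} for its algebraic form, and \cite{CHY} for the resulting
Einstein condition at $\kappa=8/3$. A real Hodge identity with bounded
curvature, together with slowly varying frequency cutoffs, was used in
\cite{Weak} to prove uniqueness. The complex identity has the advantage
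that its curvature is an explicit constant. A Hardy inequality,
Lemma~\ref{lem:hardy}, then takes us to $c=26$ and slightly below.

\subsection{The critical parameter}

Theorem~\ref{thm:gap} cannot hold on the whole range $0<\kappa\leq4$. For
a proper arc $I\subset\T$, put $p_I(h)=|h^{-1}(I)|/2\pi$. This is a bounded
continuous element of $\F$.

\begin{theorem}\label{thm:slow}
Let $\kappa=4$. For every sufficiently short arc $I$ there is $\delta>0$
such that, for all large $t$,
\[
 \Big\|T_tp_I-\int p_I\,d\nu\Big\|_2\geq\frac{\delta}{t\log t}.
\]
In particular, the generator has no spectral gap.
\end{theorem}

We expect a gap for every $\kappa<4$, but we have not proved this. The
constant $\kappa_0$ that our argument produces is only slightly larger
than $8/3$.

Section~\ref{sec:polar} proves Theorems~\ref{thm:polar}
and~\ref{thm:rem}. Section~\ref{sec:vir} sets up the Virasoro calculus,
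which Section~\ref{sec:gap} uses to prove Theorem~\ref{thm:gap}.
Section~\ref{sec:slow} treats slow mixing at $\kappa=4$. Norms and inner
products without a subscript are those of complex $L^2(\nu)$, and inner
products are linear in the first variable.

\section{Invariant null sets}\label{sec:polar}

We use the following facts from \cite{Cai}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For $z\in\T$ and smooth $a$, the function
$h\mapsto a(h^{-1}(z))$ belongs to $\F$ (Lemma~4.1).
\item\label{A2} For $F\in\F$ and horizontal $v$, the quotients
$t^{-1}(F(h\circ\psi_t^v)-F(h))$ converge in $L^2(\nu)$ to $D_vF$
(Section~8.2).
\item\label{A3} The normalized Jordan welding triples $(h,f,g)$, with
$f=g\circ h$ on the circle and $g(z)=z+O(1/z)$ at infinity, form a Polish
space $Y$. The continuous projection $\pr:Y\to X$ satisfies
$\CapOne(X\setminus\pr(Y))=0$ (Lemmas~5.1 and~6.7).
\end{enumerate}

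\subsection{Flows of bounded length}

Let $\G_R$ be the set of finite compositions
$\psi_1^{v_1}\circ\dots\circ\psi_1^{v_k}$ with horizontal $v_i$ and
$\sum_i\|v_i\|_{\WP}\leq R$. It is stable under inversion, and
$\G_R\circ\G_{R'}\subset\G_{R+R'}$.

\begin{lemma}\label{lem:flows}
The closure of $\G_R$ in $X$ is compact and contained in $\WP$.
\end{lemma}

\begin{proof}
The linearized Douady--Earle extension $E_v$ of
$v=\sum_{n\geq2}(x_n\cos n\theta+y_n\sin n\theta)$ to $\D$ satisfies
\cite[Section~5.2]{Cai}
\[
 \bar\partial E_v(z)=\frac i4(1-|z|^2)^2
   \sum_{n\geq2}(n^3-n)(x_n+iy_n)\bar z^{\,n-2}.
\]
Since $\sum_{n\geq2}(n^3-n)s^{n-2}=6(1-s)^{-4}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:DE}
 \|\bar\partial E_v\|_\infty\leq C\|v\|_{\WP}.
\end{equation}

Each $\psi\in\G_R$ is the endpoint of a path $\partial_t\psi_t=v_t\circ\psi_t$
from the identity with $\int\|v_t\|_{\WP}\,dt\leq R$. By \eqref{eq:DE},
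every $\psi_t$ extends to an $e^{CR}$-quasiconformal self-map of $\D$.
Quasi-invariance of the Dirichlet integral shows that composition with
$\psi_t$ increases the $H^{1/2}$ seminorm by a factor at most $e^{CR}$.
The identity $\log\psi'=\int v_t'\circ\psi_t\,dt$ therefore gives
$[\log\psi']_{H^{1/2}}\leq CRe^{CR}$.

For real $u$ with mean $\bar u$, the Lebedev--Milin inequality gives
$\frac1{2\pi}\int e^{u-\bar u}\leq\exp(C[u]_{H^{1/2}}^2)$. As
$\int\psi'=2\pi$, this and Jensen's inequality bound the mean of
$\log\psi'$. Hence $\log\psi'$ is bounded in $H^{1/2}$ and $\psi'$ is
bounded in $L^2$, uniformly on $\G_R$. Any sequence in $\G_R$ thus has a
subsequence along which $\psi(0)$ converges and $\log\psi'$ converges
almost everywhere to some $u\in H^{1/2}$. Then $\psi'\to e^u$ in $L^1$, so
the subsequence converges in $X$ to an element of $\WP$.
\end{proof}

\subsection{Cutoffs depending on finitely many points}

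\begin{lemma}\label{lem:cutoff}
Let $K\subset X$ be compact and $R>0$. There are continuous functions
$F_n\in\F$ with $0\leq F_n\leq1$ such that
\[
 F_n=1\ \text{on }K,\qquad \Gamma(F_n)\leq R^{-2},\qquad
 F_n\to0\ \text{pointwise outside }K\circ\WP .
\]
\end{lemma}

\begin{proof}
Fix a dense sequence of distinct points $z_j\in\T$. Let $O_n\subset\T^n$ be
the open set of tuples with distinct entries, and put
$q_n(h)=(h^{-1}(z_j))_{j\leq n}\in O_n$. For $x,y\in O_n$ define
\[
 d_n(x,y)=\inf\{r:\psi(x_j)=y_j\text{ for all }j\leq n,
                   \text{ for some }\psi\in\G_r\}\in[0,\infty].
\]
This function is symmetric and satisfies the triangle inequality.

A nonzero atomic measure cannot annihilate all Fourier modes of frequency
at least two. So for $x\in O_n$ there are horizontal fields
$v_1,\dots,v_n$ with $v_i(x_j)=\delta_{ij}$. Applying the implicit function
theorem to $(s,x')\mapsto\psi_1^{\sum s_iv_i}(x')$ gives
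$d_n(x',x'')\leq C_x|x'-x''|$ for $x',x''$ near $x$. Hence
\[
 w_n(x)=\bigl(1-R^{-1}d_n(x,q_n(K))\bigr)_+
\]
is locally Lipschitz on $O_n$. It vanishes outside the set
$\overline{\G_R}\,q_n(K)$, which is a compact subset of $O_n$ by
Lemma~\ref{lem:flows}. Extended by zero, $w_n$ is Lipschitz on $\T^n$.

Put $F_n=w_n\circ q_n$. It is a Lipschitz function of the sines and
cosines of $h^{-1}(z_1),\dots,h^{-1}(z_n)$, so $F_n\in\F$ by \ref{A1}. The
triangle inequality gives
$|F_n(h\circ\psi_t^v)-F_n(h)|\leq|t|\,\|v\|_{\WP}/R$. Applying \ref{A2} to a
countable dense set of fields yields $\Gamma(F_n)\leq R^{-2}$.

Suppose that $F_n(h)>0$ for infinitely many $n$. For these $n$ there are
$k_n\in K$ and $\psi_n\in\G_R$ with
$\psi_n(h^{-1}(z_j))=k_n^{-1}(z_j)$ for $j\leq n$. Along a subsequence,
$k_n\to k\in K$ and $\psi_n\to\psi\in\WP$. Density of $(z_j)$ gives
$\psi\circ h^{-1}=k^{-1}$, that is, $h=k\circ\psi\in K\circ\WP$.
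\end{proof}

\subsection{Final proofs of Theorems~\ref{thm:polar} and~\ref{thm:rem}}

Let $\mathcal N$ be as in Theorem~\ref{thm:polar}, and let
$K\subset\mathcal N$ be compact. The function $2F_n$ exceeds $1$ on an open
neighborhood of $K$, and $F_n\to0$ almost everywhere. Hence
\[
 \CapOne(K)\leq4\liminf_{n\to\infty}\bigl(\E(F_n)+\|F_n\|^2\bigr)\leq4R^{-2}.
\]
Letting $R\to\infty$ gives $\CapOne(K)=0$. Now $\CapOne$ is a Choquet
capacity on the Polish space $X$. By Choquet's theorem
\cite[Theorem~30.13]{Kechris}, the capacity of an analytic set is the
supremum of the capacities of its compact subsets. This proves
Theorem~\ref{thm:polar}.

For Theorem~\ref{thm:rem}, let $\mathcal N$ be the set of $h$ having two
distinct preimages in $Y$. It is analytic, being the projection of a Borel
subset of $Y\times Y$. Two distinct triples over $h$ differ by a
non-M\"obius homeomorphism of the sphere that is conformal off the curve.
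Conversely, such a homeomorphism, once normalized at infinity, produces a
second triple from the first. Therefore
\[
 X\setminus\Wrem=\mathcal N\cup(X\setminus\pr(Y)).
\]

Conformal removability is a quasiconformal invariant, so $\Wrem$ is stable
under right composition with quasisymmetric maps; see
\cite[Lemma~3.1]{Response}. Thus $\mathcal N\circ\WP$ lies in the null set
$X\setminus\Wrem$. Theorem~\ref{thm:polar} and \ref{A3} give
$\CapOne(X\setminus\Wrem)=0$.

Finally, choose decreasing open neighborhoods of $X\setminus\Wrem$ whose
capacities tend to zero. Removing them from the nest of
\cite[Theorem~1.1]{Cai} gives a compact nest in $\Wrem$. The statement
about paths follows because a set of zero capacity is contained in a
properly exceptional set.\qed

\section{The Virasoro calculus}\label{sec:vir}

For $h\in\Wrem$, let $(f,g)$ be the conformal pair with $h=g^{-1}\circ f$
and
\[
 f(z)=z+\sum_{n\geq1}a_nz^{n+1},\qquad g(z)=a_\infty z+O(1)\quad(z\to\infty).
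\]
Let $\Pol=\mathbb C[a_1,a_2,\dots]$, graded by $\deg a_n=n$. With
$\mathcal S$ the Schwarzian derivative, define $t_n\in\Pol$ by
\[
 \frac c{12}\mathcal Sf+\Big(\frac{f'}f\Big)^2=z^{-2}+\sum_{n\geq1}t_nz^{n-2}.
\]
We have $|a_1|\leq2$. Moreover
$t_2=4a_2-a_1^2+\frac c2(a_2-a_1^2)$, so $|t_2|\leq16+c/2\leq2c$.

\subsection{Smooth functions}

We now use $D_v$ for all smooth fields, and extend it complex linearly in
$v$. Let $\C$ be the algebra of bounded, universally measurable functions
$F:\Wrem\to\mathbb C$ with two properties. First,
$\psi\mapsto F(h\circ\psi)$ is smooth on $\operatorname{Diff}_+(S^1)$ for
each $h$. Second, for every $k\geq1$ there are $r$ and $C$ such that
\begin{equation}\label{eq:class}
 \sup_{\Wrem}|D_{v_1}\cdots D_{v_k}F|\leq C\prod_{i=1}^k\|v_i\|_{H^r}.
\end{equation}
Let $\C_*\subset\C$ be the subalgebra for which $r=3/2$ is allowed when
$k=1$. The class $\C$ is stable under every $D_v$. Both classes are stable
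under conjugation and under taking Fourier components with respect to
right rotations.

\begin{lemma}\label{lem:class}
Cylinder functions, the coefficients $a_n$, and $a_\infty^{-1}$ belong to
$\C_*$.
\end{lemma}

\begin{proof}
For cylinder functions, change variables in $\int a\cdot(b\circ h\circ\psi)$.
This moves $\psi$ onto the smooth factor $a$, and $D_v$ replaces $a$ by
$-(av)'$.

For the coefficients, let $\mu$ range over the open unit ball of
$L^\infty(\D\setminus\frac12\D)$. Let $w^\mu$ be the quasiconformal map with
Beltrami coefficient $f_*\mu$ that fixes $0$ and $\infty$ and has
derivative one at $0$. The Taylor coefficients of $w^\mu\circ f$ at zero
and the number $1/(w^\mu\circ g)'(\infty)$ are holomorphic in $\mu$
\cite{AB}. They are bounded independently of $h$ and $\mu$, because
$w^\mu\circ f$ is normalized and univalent on $\frac12\D$, and
$w^\mu\circ g$ omits its image. Cauchy's estimates therefore bound all
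their derivatives at $\mu=0$, uniformly in $h$.

For $\psi$ near the identity, extend $\psi^{-1}$ by radial interpolation to
a diffeomorphism $\Lambda$ of $\D$ equal to the identity on $\frac12\D$.
Its Beltrami coefficient $\mu$ depends smoothly on $\psi$, and the pair of
$h\circ\psi$ is $(w^\mu\circ f\circ\Lambda^{-1},w^\mu\circ g)$. This proves
smoothness and \eqref{eq:class}. For the first derivative in a horizontal
direction, we may instead extend $v$ by $E_v$, cut off on $\frac12\D$.
Then \eqref{eq:DE} gives the exponent $3/2$.
\end{proof}

\subsection{Commutation and adjoint relations}

For $n\in\mathbb Z$ put $\ell_n=-iD_{e^{in\theta}}$. On $\C$,
\begin{equation}\label{eq:witt}
 [\ell_m,\ell_n]=(m-n)\ell_{m+n},\qquad
 \ell_{-n}\overline F=-\overline{\ell_nF}.
\end{equation}
Define
\[
 L_n=\ell_n,\qquad L_{-n}=\ell_{-n}+t_n\quad(n\geq1),\qquad L_0=\ell_0+1 .
\]
The following facts are taken from \cite[Sections~8.1--8.3]{Cai}.
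\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Write $a_\infty=|a_\infty|e^{i\alpha}$. Under $\nu$, the
angle $\alpha$ is uniform and independent of $f$, and $|a_\infty|\geq1$ is
a function of $f$. The law $\nu$ is invariant under rotations on either
side.
\item\label{B2} For horizontal $v$, the law of $h\circ\psi_t^v$ has density
$1+t\rho_v+o(t)$ in $L^\infty(\nu)$, where
$\rho_{\cos n\theta}+i\rho_{\sin n\theta}=i\overline{t_n}$.
\item\label{B3} The $L_n$ act on $\Pol$ as the Verma module of central
charge $c$ and highest weight $1$. In particular, $\Pol$ is spanned by the
vectors $L_{-n_1}\cdots L_{-n_r}1$ with $n_i\geq1$. For $n\geq1$,
$\ell_nf=z^{n+1}f'$.
\item\label{B4} For $n\geq2$, $\ell_na_\infty=0$, and
$a_\infty^{-1}\ell_{-n}a_\infty$ is an element of $\Pol$ of degree $n$.
\end{enumerate}
The operators of \ref{B3} are identified there with flow derivatives for
$|n|\geq2$. The cases $|n|\leq1$ follow by taking commutators. In the same
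way, \ref{B4} and $5\ell_1=[\ell_3,\ell_{-2}]$ give $\ell_1a_\infty=0$.
Right rotation by $\theta$ multiplies $a_n$ by $e^{in\theta}$ and
$a_\infty^{-1}$ by $e^{i\theta}$.

\begin{lemma}\label{lem:vir}
For $F,G\in\C$ and $m,n\in\mathbb Z$, we have
$\ip{L_nF}G=\ip F{L_{-n}G}$ and
\[
 [L_m,L_n]F=(m-n)L_{m+n}F+\frac c{12}(m^3-m)\delta_{m+n,0}F .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:witt}, $[L_m,L_n]-(m-n)L_{m+n}$ is a multiplication operator.
Its value on the constant $1$ is given by \ref{B3}. Differentiating
\ref{B2} gives $\int\ell_nF\,d\nu=\int\overline{t_n}F\,d\nu$ for $n\geq2$.
Applied to $F\overline G$, this is the adjoint relation for $|n|\geq2$.
The remaining cases follow from the commutators $[L_3,L_{-2}]$,
$[L_2,L_{-3}]$ and $[L_2,L_{-2}]$.
\end{proof}

For $F\in\C_*$, both of the following sums are finite:
\begin{equation}\label{eq:energies}
 \E(F)=\sum_{n\geq2}\frac{\|\ell_nF\|^2+\|\ell_{-n}F\|^2}{n^3-n},\qquad
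 \Q(F)=\sum_{n\geq1}\frac{\|L_nF\|^2}{n^3}.
\end{equation}
The first agrees with the Dirichlet form on cylinder functions, and we use
it as the definition of $\E$ on $\C_*$. Let
$\C_*^0=\{F\in\C_*:\ell_0F=0\}$ be the functions invariant under right
rotations.

\subsection{Heat flow with finitely many modes}

\begin{lemma}\label{lem:heat}
Let $\Box=\sum_{n\geq1}w_nL_{-n}L_n$, where $(w_n)$ is nonnegative and
finitely supported. For $F\in\C_*^0$ there is a solution $F_t\in\C_*^0$ of
$\partial_tF_t=-\Box F_t$ with $F_0=F$. It is bounded and satisfies
\eqref{eq:class}, with $r=3/2$ for $k=1$, uniformly on bounded time
intervals.
\end{lemma}

\begin{proof}
On $\C_*^0$ we have
$\ell_{-n}\ell_n=-D_{\cos n\theta}^2-D_{\sin n\theta}^2$. So $-\Box$ agrees
there with
\[
 \mathcal L=\sum_nw_n\bigl(D_{\cos n\theta}^2+D_{\sin n\theta}^2-t_n\ell_n\bigr)
 =\frac12\sum_jD_{v_j}^2+\sum_j\varrho_jD_{v_j}.
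\]
The last sums are finite, the $v_j$ are the fields
$\sqrt{2w_n}\cos n\theta$ and $\sqrt{2w_n}\sin n\theta$, and
$\varrho_j\in\Pol$. Let $\Psi_t$ be the Stratonovich flow on the circle
generated by $-\sum_jv_j\,dB^j_t$, for independent Brownian motions $B^j$.
On bounded time intervals, every $C^r$ norm of $\Psi_t$ and $\Psi_t^{-1}$
has moments of all orders \cite[Chapter~4]{Kunita}. Put
$h_t=h\circ\Psi_t^{-1}$ and
\[
 P_tG(h)=\mathbb E\Bigl[G(h_t)\exp\Bigl(\sum_j\int_0^t\varrho_j(h_s)\,dB^j_s
       -\frac12\sum_j\int_0^t\varrho_j(h_s)^2\,ds\Bigr)\Bigr].
\]
The $\varrho_j$ are bounded, so the exponential has all moments. The flow
property makes $(P_t)$ a semigroup. For $G\in\C$, the bounds
\eqref{eq:class} control the Taylor remainders of $G(h_t)$, and It\^o's
formula gives
\begin{equation}\label{eq:ito}
 P_tG=G+\int_0^tP_s\mathcal LG\,ds .
\end{equation}

Replacing $h$ by $h\circ\psi$ replaces $h_s$ by
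$h_s\circ(\Psi_s\psi\Psi_s^{-1})$. Hence
\[
 D_{v_1}\cdots D_{v_k}[G(h_s)]=(D_{v_1(s)}\cdots D_{v_k(s)}G)(h_s),
 \qquad v(s)=(\Psi_s)_*v,
\]
and the same holds with $\varrho_j$ in place of $G$. The operator norm of
$v\mapsto v(s)$ on each $H^r$ has all moments. By Lemma~\ref{lem:class} and
the Burkholder--Davis--Gundy inequality, the random variable defining
$P_tG(h\circ\psi)$ is therefore smooth in $\psi$ with values in every
$L^p$. Its derivatives obey \eqref{eq:class} in $L^p$, uniformly in $h$ and
locally uniformly in $t$. Thus $P_t$ preserves $\C$ and $\C_*$, with the
stated uniformity.

Put $F_t=P_tF$. Applying \eqref{eq:ito} to $G=F_t$ gives
$\partial_tF_t=\mathcal LF_t$. Finally, conjugation by a rotation turns each
cosine--sine pair of the $v_j$, and the corresponding pair of the
$\varrho_j$, through the same angle. Rotation invariance of planar Brownian
motion shows that $P_t$ commutes with right rotations. So $F_t\in\C_*^0$.
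\end{proof}

\subsection{The kernel of the positive modes}

The next lemma is a one-sided version of the pairing argument in
\cite[Section~8]{Cai}.

\begin{lemma}\label{lem:kernel}
Let $H\in L^2(\nu)$ have mean zero and be invariant under right rotations.
Suppose that $\ip H{L_{-n}G}=0$ for all $n\geq1$ and $G\in\C$. Then
$|\ip FH|\leq2^{-1/2}\|F\|\,\|H\|$ for every real $F\in L^2(\nu)$.
\end{lemma}

\begin{proof}
Fix $j\geq0$, and put
$\mathsf b(q,p)=\int Ha_\infty^{-j}p\,\overline q\,d\nu$ for $p,q\in\Pol$.
By \eqref{eq:witt} and $\ell_na_\infty=0$, for $n\geq1$,
\[
 L_{-n}\bigl(q\,\overline{a_\infty^{-j}p}\bigr)
 =(L_{-n}q)\,\overline{a_\infty^{-j}p}-q\,\overline{a_\infty^{-j}\ell_np}.
\]
Hence $\mathsf b(L_{-n}q,p)=\mathsf b(q,\ell_np)$. For homogeneous $p$,
rotation invariance gives $\mathsf b(1,p)=0$ unless $j=\deg p=0$. In that
case $\mathsf b(1,p)=0$ because $H$ has mean zero. By \ref{B3}, $\mathsf b$
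vanishes identically.

Use \ref{B1} to expand $H=\sum_jH_j(f)e^{ij\alpha}$. We have shown that
$|a_\infty|^{-j}H_j$ integrates to zero against every $p\overline q$, for
each $j\geq0$. By Stone--Weierstrass, these products span a dense subspace
of the continuous functions on the compact class of normalized univalent
maps. So $H_j=0$ for $j\geq0$. For real $F$, the negative modes in $\alpha$
carry at most half of $\|F\|^2$, and the claim follows.
\end{proof}

\section{The spectral gap}\label{sec:gap}

In this section $C$ denotes an absolute constant, and all indices are
positive integers unless stated otherwise.

\subsection{The Bochner--Kodaira identity}

A sequence $u=(u_n)$ in $\C$ has \emph{weight} $\mathsf h$ if
$L_0u_n=(\mathsf h-n)u_n$ for all $n$. Put
\[
 \eta_{n,m}(u)=L_nu_m+(2n+m)u_{m+n},\qquad
 \xi_{n,m}(u)=(m/n)^{3/2}\eta_{n,m}(u).
\]
If $u$ is finitely supported, put $\partial^*u=\sum_nL_{-n}u_n$.

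\begin{lemma}\label{lem:bochner}
If $u$ and $u'$ are finitely supported and have weight $\mathsf h$, then
\[
 \ip{\partial^*u}{\partial^*u'}=\sum_{m,n}\ip{\eta_{n,m}(u)}{\eta_{m,n}(u')}
 +\sum_N\Bigl(\frac{c-26}{12}(N^3-N)+2N(\mathsf h-1)\Bigr)\ip{u_N}{u'_N}.
\]
\end{lemma}

\begin{proof}
Commute $L_n$ past $L_{-m}$ in $\ip{L_nL_{-m}u_m}{u'_n}$, and separate the
cases $n>m$, $n<m$ and $n=m$. After reindexing, the left side equals
\begin{align*}
 &\sum_{m,n}\Bigl(\ip{L_nu_m}{L_mu'_n}+(2m+n)\ip{L_nu_m}{u'_{m+n}}
       +(2n+m)\ip{u_{m+n}}{L_mu'_n}\Bigr)\\
 &\qquad+\sum_N\Bigl(2N(\mathsf h-N)+\frac c{12}(N^3-N)\Bigr)\ip{u_N}{u'_N}.
\end{align*}
Complete the product in the first sum, using
\[
 \sum_{m+n=N}(2n+m)(2m+n)=2N^2(N-1)+\frac{N^3-N}6 .\qedhere
\]
\end{proof}

\subsection{A Hardy inequality}

The next lemma supplies positivity when $c$ is close to $26$. It comes from
applying Lemma~\ref{lem:bochner} to shifted copies of $u$, which have lower
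weight.

\begin{lemma}\label{lem:hardy}
There is an absolute constant $\vartheta\in(0,1/2)$ with the following
property. For finitely supported $u$ of weight one, put
\[
 \U=\sum_{M\geq2}M^3\|u_M\|^2,\qquad
 \Theta=\sum_{n,j}\Bigl(\frac j{n+j}\Bigr)^{\vartheta}\|\xi_{n,j}(u)\|^2 .
\]
Then $\U\leq C\Theta+C(c-26)_+\,\U$.
\end{lemma}

\begin{proof}
Write $\eta,\xi$ for $\eta(u),\xi(u)$. Given $m,k,n$, we use the notation
\[
 j=k+m,\quad j'=n+m,\quad N=k+n,\quad M=N+m,\quad y=m/M,\quad x=1-y .
\]
For fixed $m$, the sequence
\[
 w_k=\tau_ku_{m+k},\qquad \tau_k=\frac kj\Bigl(\frac mj\Bigr)^\vartheta,
\]
has weight $1-m$, and
\[
 \eta_{n,k}(w)=\tau_k\eta_{n,j}+\beta_{n,k}u_M,\qquad
 \beta_{n,k}=(2n+k)\tau_N-(2n+j)\tau_k .
\]
Apply Lemma~\ref{lem:bochner} to $\|\partial^*w\|^2\geq0$, divide by $m$, and
sum over $m$. We repeatedly use
$\sum_{m\leq j}m^{-1}(m/M)^s\leq s^{-1}(j/M)^s$ for $0<s\leq1$. The result is
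\begin{equation}\label{eq:hardy-sum}
 0\leq\sum_{M\geq2}S_M\|u_M\|^2+\frac{(c-26)_+}{24\vartheta}\,\U+2I_1+I_2,
\end{equation}
where
\begin{gather*}
 S_M=\sum_{m<M}\frac1m\Bigl(\sum_{k+n=N}\beta_{n,k}\beta_{k,n}-2Nm\tau_N^2\Bigr),\\
 I_1=\sum_{m,k,n}\frac{\tau_k|\beta_{k,n}|}m\|\eta_{n,j}\|\,\|u_M\|,\qquad
 I_2=\sum_{m,k,n}\frac{\tau_k\tau_n}m\|\eta_{n,j}\|\,\|\eta_{k,j'}\| .
\end{gather*}

\emph{The sign of $S_M$.} Direct calculation gives
$\beta_{n,k}=y^\vartheta\bigl(m\,b(j/M)-\varepsilon_{n,k}\bigr)$, where
\[
 b(s)=\frac2s-4+s+y,\qquad
 \varepsilon_{n,k}=(2n+j)\frac kj\bigl((M/j)^\vartheta-1\bigr).
\]
Since $(M/j)^\vartheta-1\leq2\vartheta(\sqrt{M/j}-1)\leq2\vartheta n/\sqrt{jM}$,
\begin{equation}\label{eq:beta}
 |b(j/M)|\leq6M/j,\qquad 0\leq\varepsilon_{n,k}\leq4\vartheta n\sqrt{M/j}.
\end{equation}
The terms containing $\varepsilon$ therefore contribute to $S_M$ at most
\[
 C\sum_{m<M}\frac{y^{2\vartheta}}m\bigl(\vartheta mM^2+\vartheta^2M^3\bigr)
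 \leq C\vartheta M^3 .
\]

For the other terms, note that $j+j'=M+m$ and $jj'=mM+kn$. Multiplying out
gives
\[
 b(j/M)\,b(j'/M)=\Lambda\Bigl(y+\frac{kn}{M^2}\Bigr),\qquad
 \Lambda(P)=P-\frac{2x(3-2x)}P+2x^2+7x-1 .
\]
Also $\Lambda(y)=-2x^3/y$, so that
$-2Nm\tau_N^2=y^{2\vartheta}m^2\Lambda(y)$. This supplies the term $k=0$.
The function $\Lambda$ is increasing and concave on $(0,\infty)$, and the
mean of $k(N-k)$ over $0\leq k<N$ is $(N^2-1)/6$. Jensen's inequality gives
\[
 \sum_{k=0}^{N-1}\Lambda\Bigl(y+\frac{k(N-k)}{M^2}\Bigr)
 \leq N\Lambda\Bigl(y+\frac{x^2}6\Bigr)=N\Upsilon(x),\qquad
 \Upsilon(x)=\frac{x^2(6-42x+13x^2)}{6(6-6x+x^2)} .
\]
On $[0,1]$ we have $|\Upsilon|\leq4$ and
$1-y^{2\vartheta}\leq2\vartheta\log(1/y)$. Hence
\[
 S_M\leq\sum_{m<M}y^{2\vartheta}mN\,\Upsilon(N/M)+C\vartheta M^3
    \leq\sum_{m<M}mN\,\Upsilon(N/M)+C\vartheta M^3 .
\]
Now $\Upsilon(x)\leq x^2/6\leq1/24$ on $[0,1/2]$, while $\Upsilon(x)\leq-1/7$
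on $[1/2,1]$. Thus $\Upsilon(x)+\Upsilon(1-x)\leq-1/10$. Pairing $m$ with
$M-m$, we obtain for $M\geq2$
\[
 \sum_{m<M}mN\,\Upsilon(N/M)\leq-\frac{M^3-M}{120}\leq-\frac{M^3}{160}.
\]
Fix $\vartheta$ so small that $S_M\leq-M^3/200$ for all $M\geq2$.

\emph{The remaining terms.} By \eqref{eq:beta}, and because $m,k\leq j$ and
$n\leq j'$, we have $|\beta_{k,n}|\leq8y^\vartheta jM/n$. Therefore
\[
 |\beta_{k,n}|\,\|\eta_{n,j}\|\leq8y^\vartheta M^{3/2}j^{-1/2}\|\xi_{n,j}\| .
\]
Fix $n$ and $j$, so that $M=n+j$ is fixed, and sum over $m<j$. Then
Cauchy--Schwarz gives
\[
 I_1\leq\frac8\vartheta\sum_{n,j}\Bigl(\frac jM\Bigr)^{\vartheta}
        \frac{M^{3/2}}{j^{1/2}}\|\xi_{n,j}\|\,\|u_M\|
   \leq8\vartheta^{-3/2}(\Theta\,\U)^{1/2}.
\]
Since $jj'\geq mM$, we have $\tau_k\tau_n\leq y^\vartheta$. Since
$nk\leq jj'$, we also have
$2\|\eta_{n,j}\|\,\|\eta_{k,j'}\|\leq\|\xi_{n,j}\|^2+\|\xi_{k,j'}\|^2$. By
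symmetry in $k$ and $n$, it follows that $I_2\leq\Theta/\vartheta$.
Inserting these bounds in \eqref{eq:hardy-sum} proves the lemma.
\end{proof}

\subsection{Logarithmic cutoffs}

For $A\geq1$ define
\[
 \phi_A(n)=\Bigl(1-\frac{\log n}A\Bigr)_+,\qquad \chi_A=\phi_A^2,\qquad
 \Box_A=\sum_n\frac{\chi_A(n)}{n^3}L_{-n}L_n ,
\]
and put $\chi_\infty=1$. For $G\in\C_*^0$, the sequence $u_n=n^{-3}L_nG$ has
weight one, and $\Q(G)=\sum_nn^3\|u_n\|^2$. From
$[L_n,L_m]=(n-m)L_{m+n}$ and
\[
 (2m+n)n^3-(2n+m)m^3=(n-m)(n+m)^3
\]
we get $m^3\eta_{n,m}(u)=n^3\eta_{m,n}(u)$. Thus $\xi_{n,m}=\xi_{n,m}(u)$ is
symmetric in $n$ and $m$. Put
\[
 \Xi_{A,A'}(G)=\sum_{m,n}\chi_A(m)\chi_{A'}(n)\|\xi_{n,m}\|^2 .
\]
The truncation $u^A=(\chi_A(n)u_n)$ satisfies $\partial^*u^A=\Box_AG$.

\begin{lemma}\label{lem:cut}
For $G\in\C_*^0$ and $1\leq A,A'<\infty$,
\begin{align*}
 \Rea\ip{\Box_AG}{\Box_{A'}G}\geq{}&\frac12\Xi_{A,A'}(G)
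 +\frac{c-26}{12}\sum_N(N^3-N)\chi_A(N)\chi_{A'}(N)\|u_N\|^2\\
 &-48\Bigl(\frac1A+\frac1{A'}\Bigr)\Q(G).
\end{align*}
\end{lemma}

\begin{proof}
Put $N=m+n$. Then
$\eta_{n,m}(u^A)=\chi_A(m)\eta_{n,m}(u)+(2n+m)(\chi_A(N)-\chi_A(m))u_N$.
Moreover,
\[
 0\leq\chi_A(m)-\chi_A(N)\leq2\phi_A(m)\frac{\log(N/m)}A
   \leq2\phi_A(m)\frac n{mA}.
\]
We may therefore write
\begin{equation}\label{eq:error}
 \xi_{n,m}(u^A)=\phi_A(m)\bigl(\phi_A(m)\xi_{n,m}+e^A_{n,m}\bigr),\qquad
 \|e^A_{n,m}\|^2\leq\frac{16N^3}{nA^2}\|u_N\|^2,
\end{equation}
with $e^A_{n,m}=0$ for $m\geq e^A$. For fixed $N$, fewer than $e^A$ values of
$n$ contribute, and the sum of their reciprocals is at most $1+A$. Hence
\begin{equation}\label{eq:errorsum}
 \sum_{m,n}\|e^A_{n,m}\|^2\leq32\,\Q(G)/A .
\end{equation}
Put $s=\phi_A(m)\phi_{A'}(n)\|\xi_{n,m}\|$, $e=\|e^A_{n,m}\|$ and
$e'=\|e^{A'}_{m,n}\|$. By \eqref{eq:error} and the symmetry of $\xi$,
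\begin{align*}
 \Rea\ip{\eta_{n,m}(u^A)}{\eta_{m,n}(u^{A'})}
 &=\Rea\ip{\xi_{n,m}(u^A)}{\xi_{m,n}(u^{A'})}\\
 &\geq s^2-s(e+e')-ee'\geq\tfrac12s^2-\tfrac32(e^2+e'^2).
\end{align*}
Sum over $m,n$, and apply Lemma~\ref{lem:bochner} and \eqref{eq:errorsum}.
\end{proof}

\begin{proposition}\label{prop:dual}
There is an absolute constant $c_0\in(25,26)$ such that, for $c\geq c_0$,
$3\leq A<\infty$, $F\in\C_*$ and $G\in\C_*^0$ with
$\Xi_{A,\infty}(G)<\infty$,
\[
 |\ip F{\Box_AG}|^2\leq Cc^2\,\E(F)\bigl(\|\Box_AG\|^2+\mathcal R\bigr),
 \qquad \mathcal R=\frac{\Q(G)+\Xi_{A,\infty}(G)}A .
\]
\end{proposition}

\begin{proof}
Write $\Xi=\Xi_{A,A}(G)$ and $\U=\sum_{N\geq2}N^3\chi_A(N)^2\|u_N\|^2$. Since
$\phi_A(j)\leq\phi_A(n)+A^{-1}\log((n+j)/j)$, we have
\[
 \Bigl(\frac j{n+j}\Bigr)^\vartheta\chi_A(j)\leq2\chi_A(n)+CA^{-2}.
\]
Apply Lemma~\ref{lem:hardy} to $u^A$, and use \eqref{eq:error} and
\eqref{eq:errorsum}. This gives an absolute constant $C_1>3$ with
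\[
 \U\leq C_1\bigl(\Xi+(c-26)_+\U+\mathcal R\bigr).
\]
On the other hand, $\frac34N^3\leq N^3-N\leq N^3$ for $N\geq2$. So
Lemma~\ref{lem:cut} with $A'=A$ gives
\[
 \frac12\Xi+\frac{(c-26)_+}{16}\,\U
 \leq\|\Box_AG\|^2+96\mathcal R+\frac{(26-c)_+}{12}\,\U .
\]
Take $c_0=26-3/C_1$. For $c\geq c_0$, the two inequalities combine to give
\begin{equation}\label{eq:coercive}
 \Xi+\U\leq C\bigl(\|\Box_AG\|^2+\mathcal R\bigr).
\end{equation}

In the sum $\ip F{\Box_AG}=\sum_n\chi_A(n)\ip{L_nF}{u_n}$, the terms with
$n\geq2$ contribute at most $(\E(F)\,\U)^{1/2}$. It remains to treat $n=1$,
a direction that does not occur in $\E$.

Since $A\geq3$, we have $\phi_A\geq1/2$ on $\{1,2,3,4\}$. The identity
$L_nu_1=n^{3/2}\xi_{n,1}-(2n+1)u_{n+1}$ then gives
\[
 \|L_nu_1\|^2\leq C(\Xi+\U),\qquad n=1,2,3 .
\]
Because $L_0u_1=0$, Lemma~\ref{lem:vir} gives $\|L_{-1}u_1\|=\|L_1u_1\|$ and
$\|L_{-3}u_1\|^2=\|L_3u_1\|^2+2c\|u_1\|^2$. From $\ell_1a_1=1$ and
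$|a_1|\leq2$ we obtain
\[
 \|u_1\|^2=\ip{a_1u_1}{L_{-1}u_1}-\ip{a_1L_1u_1}{u_1}
 \leq4\|u_1\|\,\|L_1u_1\| .
\]
Finally, $5\ell_1=[\ell_3,\ell_{-2}]$ gives
\[
 5\ip{L_1F}{u_1}=\ip{\ell_{-2}F}{L_{-3}u_1}
       -\ip{\ell_3F}{(L_2-\overline{t_2})u_1}.
\]
As $|t_2|\leq2c$, the right side has modulus at most
$Cc\,\E(F)^{1/2}(\Xi+\U)^{1/2}$. Now apply \eqref{eq:coercive}.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:gap}}

On $(0,4]$, the charge $c$ is strictly decreasing in $\kappa$. It equals
$26$ at $\kappa=8/3$ and $25$ at $\kappa=4$, and $c\leq100/\kappa$. Let
$\kappa_0\in(8/3,4)$ correspond to $c_0$. Cylinder functions form a core
and lie in $\C_*$. It therefore suffices to prove, for $c\geq c_0$,
\begin{equation}\label{eq:goal}
 \|F\|^2\leq Cc^2\E(F)\qquad\text{for real }F\in\C_*\text{ of mean zero}.
\end{equation}

\emph{Nonzero rotation modes.} Decompose $F=\sum_{j\in\mathbb Z}F^{(j)}$ with
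$\ell_0F^{(j)}=jF^{(j)}$. By \eqref{eq:energies} and rotation invariance of
$\nu$, the decomposition is orthogonal for both the norm and $\E$. For
$G=F^{(j)}$, the relation $[\ell_2,\ell_{-2}]=4\ell_0$ gives
\[
 4j\|G\|^2=\ip{\ell_{-2}G}{(\ell_{-2}+t_2)G}
            -\ip{\ell_2G}{(\ell_2-\overline{t_2})G}.
\]
If $j\ne0$, then $\|G\|^2\leq C\E(G)+Cc\,\E(G)^{1/2}\|G\|$, and so
$\|G\|^2\leq Cc^2\E(G)$. We may therefore assume that $F\in\C_*^0$.

\emph{Bounds along the heat flow.} Let $T\geq1$ and $A=e^{201T}$. Let $F_t$
be the solution from Lemma~\ref{lem:heat} for $\Box_A$. Put
$\Q_{A'}(G)=\ip{\Box_{A'}G}G$, which increases to $\Q(G)$ as $A'\to\infty$.
Lemma~\ref{lem:cut} and $c\geq25$ give
\[
 \frac d{dt}\Q_{A'}(F_t)=-2\Rea\ip{\Box_AF_t}{\Box_{A'}F_t}
 \leq-\Xi_{A,A'}(F_t)+200\,\Q(F_t).
\]
By Lemma~\ref{lem:heat}, $\Q(F_t)$ is locally bounded in $t$. Integrate,
let $A'\to\infty$, and apply Gronwall's inequality to get
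\[
 \Q(F_t)+\int_0^t\Xi_{A,\infty}(F_s)\,ds\leq e^{200t}\Q(F).
\]
The function $G=\int_0^TF_t\,dt$ lies in $\C_*^0$ and satisfies
$\Box_AG=F-F_T$. By Cauchy--Schwarz in time, its remainder in
Proposition~\ref{prop:dual} obeys $\mathcal R\leq2T^2e^{-T}\Q(F)$.

Next, $\frac d{dt}\|F_t\|^2=-2\Q_A(F_t)$ and
$\frac d{dt}\Q_A(F_t)=-2\|\Box_AF_t\|^2$. Hence
\begin{equation}\label{eq:decay}
 \|F_T\|\leq\|F\|,\qquad \Q_A(F_T)\leq\frac{\|F\|^2}{2T}.
\end{equation}
Proposition~\ref{prop:dual} now yields
\begin{equation}\label{eq:last}
 |\ip F{F-F_T}|^2\leq Cc^2\E(F)\bigl(4\|F\|^2+2T^2e^{-T}\Q(F)\bigr).
\end{equation}

\emph{The limit.} Let $T\to\infty$ along a sequence for which $F_T$
converges weakly to some $H$. Each $F_T$ is rotation invariant. It also has
mean zero, because $L_n1=0$ for $n\geq1$. By \eqref{eq:decay},
$\|H\|\leq\|F\|$, and $L_nF_T\to0$ in $L^2(\nu)$ for every $n\geq1$. Thus
$H$ satisfies the hypotheses of Lemma~\ref{lem:kernel}, and
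$|\ip FH|\leq2^{-1/2}\|F\|^2$. Passing to the limit in \eqref{eq:last} gives
\[
 (1-2^{-1/2})^2\|F\|^4\leq4Cc^2\E(F)\|F\|^2 .
\]
This proves \eqref{eq:goal} and hence \eqref{eq:poincare}. The bound on
$T_t$ follows from the spectral theorem.\qed

\section{Slow mixing at the critical parameter}\label{sec:slow}

Let $\kappa=4$. We show that $\log(1/p_I)$ has a polynomial tail under
$\nu$, while its square root has bounded gradient. The tail reflects the
bottlenecks of SLE$_4$ studied in \cite{KMSreg}. We write
$\omega(w,J;\Omega)$ for the harmonic measure of $J$ in $\Omega$ seen
from $w$.

\subsection{A chordal estimate}

\begin{lemma}\label{lem:chordal}
Fix distinct points $w_\pm\in\HH$ and nondegenerate compact intervals
$J_-\subset(-\infty,0)$ and $J_+\subset(0,\infty)$. Let $\Omega_-$ and
$\Omega_+$ be the domains to the left and right of a chordal SLE$_4$ from
$0$ to $\infty$. There is $\delta>0$ such that, for every $t\geq1$, with
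probability at least $\delta t^{-1/2}$,
\[
 w_-\in\Omega_-,\quad B(w_+,\delta)\subset\Omega_+,\quad
 \omega(w_-,J_-;\Omega_-)\geq\delta,\quad
 \omega(w_+,J_+;\Omega_+)\leq\delta^{-1}e^{-2t}.
\]
\end{lemma}

\begin{proof}
Put $x=\max J_+$. Choose disjoint closed Jordan domains
$K_\pm\subset\overline\HH$, each meeting $\R$ in an interval, with $w_\pm$ in
the interior of $K_\pm$. We require that $K_+\cap\R\subset(x,\infty)$, and
that $K_-\cap\R\subset(-\infty,0)$ contain $J_-$ in its interior.

By conformal restriction \cite{LSW}, \cite[Appendix]{Zhan}, SLE$_4$ avoids a
fixed hull away from its starting point with positive probability. Enlarge
$K_\pm$ slightly and use translation invariance and compactness. This shows
that the probability of avoiding $K_-\cup K_+$ is bounded below, uniformly
over starting points in a neighborhood of $[0,x]$.

Let $g_s$ be the Loewner maps and $U_s$ the driving function, and put
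$Z_s=g_s(x)-U_s$. By It\^o's formula, $\log Z$ is a local martingale with
quadratic variation $\sigma(s)=4\int_0^sZ^{-2}$. Write
$Z_s=xe^{B_{\sigma(s)}}$ for a standard Brownian motion $B$, and let
$S=\sigma^{-1}(4t)$. Then
\begin{equation}\label{eq:loewner}
 g_S'(x)=e^{-2t},\qquad S=\frac{x^2}4\int_0^{4t}e^{2B_r}\,dr,\qquad
 g_S(x)-x=\frac x2\int_0^{4t}e^{B_r}\,dr .
\end{equation}

For small $\epsilon>0$, let $E$ be the event that $B<\epsilon$ on $[0,4t]$
and $\int_0^{4t}e^{B_r}\,dr\leq\epsilon$. If $R$ is a three-dimensional
Bessel process started at $\epsilon$, then
\[
 \mathbb P(E)=\mathbb E\Bigl[\frac\epsilon{R_{4t}};\
       \int_0^{4t}e^{\epsilon-R_r}\,dr\leq\epsilon\Bigr]
 \geq\delta_\epsilon t^{-1/2}.
\]
Indeed, $\int_0^\infty e^{-R_r}\,dr$ is arbitrarily small with positive
probability, and $R_{4t}/\sqrt t$ is tight for $t\geq1$.

On $E$, \eqref{eq:loewner} gives $S=O(\epsilon)$ and
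$U_s\in[-O(\epsilon),x+O(\epsilon)]$ for $s\leq S$. By the Loewner equation,
$g_S$ is within $O(\epsilon)$ of the identity near $J_-\cup\{w_-,w_+\}$. Fix
$\epsilon$ small. Conditionally on the past at time $S$, on $E$, the image
under $g_S$ of the future curve avoids $K_-\cup K_+$ with probability
bounded below.

On this event, $\Omega_\pm$ contains the preimage under $g_S$ of the
interior of $K_\pm$. This gives the first three assertions. For the last,
$g_S'$ is increasing on $(0,x]$, so
\[
 \omega(w_+,J_+;\Omega_+)\leq\omega(g_S(w_+),g_S(J_+);\HH)
 \leq C|g_S(J_+)|\leq Ce^{-2t}.\qedhere
\]
\end{proof}

\subsection{The tail of an inverse arc mass}

Let $\mu_z^1$ and $\mu^0$ be Zhan's rooted and unrooted SLE$_4$ loop
measures. Rooted loops are parametrized by Minkowski content, with total
duration $T_\gamma$. We use the following properties from
\cite[Theorems~4.1 and~4.2]{Zhan}.
\begin{enumerate}[label=(Z\arabic*)]
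\item\label{Z1} The family $\mu^1_z$ is translation covariant. On
$\{T_\gamma>1\}$, given $\gamma[0,1]$, the rest of the loop is a chordal
SLE$_4$ from $\gamma(1)$ to $z$ in the complement of $\gamma[0,1]$.
\item\label{Z2} By scaling, $\mu_z^1\{T_\gamma>s\}=Cs^{-1/3}$ with
$0<C<\infty$.
\item\label{Z3} With $dA$ denoting area,
$\mu^0(E)=\int\mu_z^1[\mathbf 1_E/T_\gamma]\,dA(z)$.
\end{enumerate}
On loops separating $0$ from $\infty$, the measure $\mu^0$ is a constant
multiple of the product of Lebesgue measure in the logarithm of the
conformal radius and the law of $f$ under $\nu$ \cite[Section~1.1]{BJ}.

\begin{lemma}\label{lem:tail}
For every sufficiently short arc $I$ there is $\delta>0$ such that
$\nu\{p_I\leq e^{-t}\}\geq\delta t^{-2}$ for all large $t$.
\end{lemma}

\begin{proof}
Choose $r$ with $\mu_0^1\{T_\gamma>1,\ \gamma[0,1]\subset B(0,r)\}>0$, and let
$V=\{z:r<|z|<r+1\}$. For $z\in V$, consider loops rooted at $z$ with
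$T_\gamma>1$ and $\gamma[0,1]\subset B(z,r)$. Map the complement of
$\gamma[0,1]$ onto $\HH$, sending the tip to $0$ and the root to $\infty$.
Apply \ref{Z1} and Lemma~\ref{lem:chordal}, taking for $w_+$ and $w_-$ the
images of $0$ and $\infty$, and for $J_\pm$ the images of the two sides of
$\gamma[1/3,2/3]$.

The resulting constants depend on $(z,\gamma[0,1])$. By countable
additivity, they can be chosen uniformly on a set of such pairs of positive
measure. Hence there is $\delta_1>0$ such that, for all large $t$,
\[
 \int_V\mu_z^1(E_t)\,dA(z)\geq\delta_1t^{-1/2}.
\]
Here $E_t$ is the set of loops that separate $0$ from $\infty$, satisfy
$\delta_1\leq\dist(0,\gamma)\leq r+1$, and contain an arc whose harmonic
measure is at least $\delta_1$ from $\infty$ and at most $e^{-t}$ from $0$.
By \ref{Z2} and \ref{Z3}, for every $s>0$,
\[
 \mu^0(E_t)\geq s^{-1}\bigl(\delta_1t^{-1/2}-Cs^{-1/3}\bigr).
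\]
Taking $s$ to be a large multiple of $t^{3/2}$ gives
$\mu^0(E_t)\geq\delta_2t^{-2}$.

On $E_t$, the conformal radius lies in a fixed compact subinterval of
$(0,\infty)$. So with $\nu$-probability at least $\delta_3t^{-2}$, there is
an arc $J$ with $|J|\geq2\pi\delta_1$ and $p_J\leq e^{-t}$. If
$|I|\leq\pi\delta_1$, every such $J$ contains one of a fixed finite family
of rotates of $I$. Invariance of $\nu$ under left rotations completes the
proof.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:slow}}

By \cite[Lemmas~2.2 and~2.3]{Cai}, $p_I\in\F$ and
$\Gamma(p_I)\leq Cp_I^2\log(e/p_I)$. For $s>1$ put
\[
 \Phi=\min\bigl(\sqrt{\log(e/p_I)},\,2s\bigr),\qquad
 E_1=\{\Phi=2s\},\qquad E_2=\{\Phi\leq s\}.
\]
The chain rule gives $\Phi\in\F$ and $\Gamma(\Phi)\leq C_0$, with $C_0$
independent of $s$.

We use Davies' method \cite{Davies}. For $\lambda>0$ and
$F_t=T_t\mathbf 1_{E_2}$,
\[
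 \frac d{dt}\|e^{\lambda\Phi}F_t\|^2=-2\E(F_t,e^{2\lambda\Phi}F_t)
 \leq2C_0\lambda^2\|e^{\lambda\Phi}F_t\|^2 .
\]
Hence $\int_{E_1}F_t\,d\nu\leq e^{-\lambda s+C_0\lambda^2t}$. The choice
$\lambda=s/(2C_0t)$ turns this bound into $e^{-s^2/(4C_0t)}$.

Now take $s^2=12C_0t\log t$. Since $p_I\leq\mathbf 1_{E_2}+e^{1-s^2}$,
\[
 \int_{E_1}T_tp_I\,d\nu\leq t^{-3}+e^{1-s^2}.
\]
On the other hand, Lemma~\ref{lem:tail} gives
\[
 \nu(E_1)=\nu\{p_I\leq e^{1-4s^2}\}\geq\delta(t\log t)^{-2}.
\]
So the average of $T_tp_I$ over $E_1$ tends to zero, whereas
$\bar p=\int p_I\,d\nu$ is positive. For large $t$, Cauchy--Schwarz gives
\[
 \|T_tp_I-\bar p\|\geq\nu(E_1)^{-1/2}\Bigl|\int_{E_1}(T_tp_I-\bar p)\,d\nu\Bigr|
 \geq\frac{\bar p}2\,\nu(E_1)^{1/2}
 \geq\frac{\bar p\sqrt\delta}{2t\log t}.
\]
This proves Theorem~\ref{thm:slow}.\qed

\end{document}
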